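\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\sn}{\mathsf n}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}

\title[The Landau equation with harmonic potential]{On the Landau equation with harmonic potential: a short proof of nonlinear stability by averaging over one period}
\author{Claude}
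\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cao, He and Ji on the Landau--Coulomb equation in a harmonic trap. It states that (i) the entropy-invariant solutions are time-periodic Maxwell--Boltzmann distributions, parametrized by thirteen conserved quantities, and (ii) each of them is asymptotically stable and Lyapunov stable. We keep their norms, their range of parameters and their decay rate. The proof applies one averaging identity three times in the frame of the harmonic flow. It needs no macroscopic equations, no Korn inequality and no coercivity theorem for the linearized collision operator.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Boltzmann's memoir of 1876 \cite{Bo} treats a gas in an external potential $\Phi$. Its density $F(t,x,v)\ge0$, with $x,v\in\R^3$, obeys
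\[
\pa_tF+v\cdot\na_xF-\na_x\Phi\cdot\na_vF=Q(F,F).
\]
Two mechanisms act in this equation.

\noindent$\bullet$ The left side carries $F$ along a Hamiltonian flow and conserves entropy.

\noindent$\bullet$ The collision operator $Q$ acts at each fixed $x$. It produces entropy unless $F(t,x,\cdot)$ is a Maxwellian.

\subsection{Boltzmann's picture of the approach to equilibrium}
A final state should be a local Maxwellian which stays one under the flow. For a generic potential only $\exp(-\text{const}\,(|v|^2/2+\Phi))$ and its multiples qualify. Boltzmann noticed that the harmonic potential is an exception: a Gaussian cloud can oscillate, breathe and rotate in it forever.

\subsection{Landau equation in a harmonic potential}
We consider
\begin{equation}\label{Landau}
\pa_tF+v\cdot\na_xF-x\cdot\na_vF=Q(F,F),\qquad F|_{t=0}=F_0 .
\end{equation}
Cao, He and Ji \cite{CHJ} answered two questions about this equation.

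\noindent\underline{$(Q1)$.} Which solutions produce no entropy, and which of them is selected by a given $F_0$?

\noindent\underline{$(Q2)$.} Are these solutions nonlinearly stable, and how fast do they attract?

\noindent Their main theorem is the answer to $(Q2)$. Our purpose is to prove it more simply. We also include short proofs of the answers to $(Q1)$.

\subsubsection{The collision operator}
Let $\mathbf a(v)=|v|^{-1}(\mathbb I-|v|^{-2}v\otimes v)$, $A[g]=\mathbf a*_vg$ and $B[g]=\na_v\cdot A[g]$. Then $\na_v\cdot B[g]=-8\pi g$, and
\begin{equation}\label{Q}
Q(g,u)=\na_v\cdot\big(A[g]\na_vu-B[g]u\big)=A[g]:\na_v^2u+8\pi gu .
\end{equation}
A star denotes evaluation at $(x,v_*)$. Put $\Gamma\phi=(v-v_*)\times(\na_v\phi-(\na_v\phi)_*)$. Symmetrizing in $v,v_*$ gives
\begin{equation}\label{weak}
\int_{\R^6}Q(F,F)\phi=-\frac12\int_{\R^9}\frac{FF_*\,\Gamma(\log F)\cdot\Gamma\phi}{|v-v_*|^3}\,dx\,dv\,dv_* ,
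\end{equation}
where $FF_*\Gamma(\log F)$ means $(v-v_*)\times(F_*\na_vF-F(\na_vF)_*)$.

\subsubsection{Conservation laws and entropy}
The characteristic through $(x,v)$ at time $t$ starts from
\begin{equation}\label{XV}
z=(X,V)=(x\cos t-v\sin t,\ x\sin t+v\cos t).
\end{equation}
Let $\mathscr P$ be the span of the thirteen polynomials
\[
1,\quad X_i,\quad V_i,\quad |X|^2,\quad X\cdot V,\quad |V|^2,\quad X_iV_j-X_jV_i\ \ (i<j),
\]
and let $\Psi(F)\in\R^{13}$ list the integrals of $F$ against them. The space $\mathscr P$ is invariant under translations and under the rotation \eqref{XV}. In particular $\Gamma\phi=0$ for $\phi\in\mathscr P$, so $\Psi(F)$ is conserved.

\begin{defi}
A positive $C^1$ function $M$ with $\int(1+|x|^2+|v|^2)M<\infty$ is an \emph{entropy-invariant solution} if $(\pa_t+v\cdot\na_x-x\cdot\na_v)M=0$ and its entropy production vanishes at all times. By \eqref{weak} with $\phi=\log M$, the last condition reads $\Gamma(\log M)=0$.
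\end{defi}

\subsection{Short review and difficulties}
We recall only the work closest to ours.

$\bullet$ Without a potential, the perturbation theory of the Landau equation rests on \cite{DL,Guo}; see \cite{CM} for other velocity weights. Energy estimates that tolerate vacuum are found in \cite{HST,Luk}.

$\bullet$ With a potential, linear decay was studied in \cite{Ta} and the BGK model in \cite{BC}. The undamped modes of linear models are classified in \cite{CDHMMS}, where hypocoercivity is derived from the Korn inequalities of \cite{CDHMM}. Spatially degenerate collision rates are treated in \cite{DHHM,HJL}.

$\bullet$ To our knowledge, \cite{CHJ} contains the only earlier proof of nonlinear stability for \eqref{Landau}. It normalizes the equilibrium by a chain of changes of variables. It then estimates a system of macroscopic equations and its derivatives through weighted Poincar\'e--Korn inequalities, and couples the result to two families of high-order energies.

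$\bullet$ He and Ji \cite{HJ} recently treated the cutoff Boltzmann equation in $L^\infty$, by linear decay and Duhamel's formula. They average the collision frequency along orbits, and obtain coercivity over one period from rigidity and compactness. Both ideas also appear below, in Lemma \ref{transfer} and in \eqref{ehrling}. Their result does not cover \eqref{Landau}, whose nonlinearity contains two derivatives.

There are three difficulties. The collision frequency decays like a Gaussian in $x$. Collisions neither damp local Maxwellians nor smooth in $x$. Finally, the perturbation may exceed the equilibrium at large $|x|$, so $F$ may vanish there and the diffusion may be lost.

\subsection{Notations and main results}

\subsubsection{Notations}
We write $\lr{y}=(1+|y|^2)^{1/2}$. The norm and scalar product of $L^2(\R^6)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. Multi-indices $\al,\be$ refer to all six variables. The positive constants $C$ (large) and $\lambda$ (small) may change from line to line, and $\ls,\gs,\sim$ have their usual meaning. For real $a,b,c$ and a skew-symmetric $3\times3$ matrix $\mathsf R$, set
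\begin{equation}\label{h}
2h(z)=a|X|^2+2bX\cdot V+c|V|^2+2X\cdot\mathsf RV,\qquad
\mathsf Q=(ac-b^2)\mathbb I+\mathsf R^2,\qquad
r=\frac{\operatorname{tr}\sqrt{\mathsf R^\tau\mathsf R}}{2\sqrt{ac-b^2}} .
\end{equation}

\subsubsection{Main results}
The following three theorems are due to \cite{CHJ}.

\begin{thm}[Entropy-invariant solutions]\label{T1}
The entropy-invariant solutions are exactly the functions
\begin{equation}\label{M}
M=m(2\pi)^{-3}\sqrt{\det\mathsf Q}\;e^{-h(z-z_M)},\qquad m>0,\quad z_M\in\R^6,\quad c>0,\quad ac>b^2,\quad r<1 .
\end{equation}
\end{thm}

These are the \emph{time-periodic Maxwell--Boltzmann distributions}. We denote their set by $\mathscr M$.

\begin{thm}\label{T2}
The map $\Psi$ is a bijection from $\mathscr M$ onto $\{\Psi(F_0):F_0\ge0,\ 0<\int\lr z^2F_0<\infty\}$. The parameters in \eqref{M} are smooth functions of $\Psi(M)$. If $M,M_1\in\mathscr M$ and $\Psi(M_1)$ is close enough to $\Psi(M)$, then
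\begin{equation}\label{ratio}
|\log(M_1/M)|\le C_M|\Psi(M_1)-\Psi(M)|\,\lr z^2 .
\end{equation}
\end{thm}

\begin{thm}[Nonlinear stability]\label{T3}
Let $M\in\mathscr M$ and $F_0\ge0$.

\noindent{\rm(i) (Asymptotic stability)} Let
\[
0<\delta<\frac{1-r}8,\qquad 0<\eta_0<\frac{1-4\delta}{1+r}-\frac12,\qquad q_0=\frac{1-4\delta}{1+r}-\eta_0,\qquad 0\le\eta\le\frac{\eta_0}{20}.
\]
There are $\varepsilon,C>0$, depending only on $M,\delta,\eta_0$, with the following property. If $\Psi(F_0)=\Psi(M)$ and
\[
\varepsilon_{\rm in}:=\sum_{|\al|\le5}\big\|M(0)^{-1+2\delta+\eta|\al|}\pa^\al(F_0-M(0))\big\|\le\varepsilon,
\]
then \eqref{Landau} has a unique global solution $F$. It is nonnegative, and for all $t\ge0$
\begin{equation}\label{main}
\sum_{|\al|\le5}\Big(\big\|M^{-1+2\delta+\eta|\al|}\pa^\al(F-M)(t)\big\|+\lr t^{q_0}\big\|M^{-\frac12}\pa^\al(F-M)(t)\big\|\Big)\le C\varepsilon_{\rm in}.
\end{equation}

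\noindent{\rm(ii) (Lyapunov stability)} Let $0<\delta<\frac{1-r}{12}$. If $\sum_{|\al|\le5}\|M(0)^{-1+2\delta}\pa^\al(F_0-M(0))\|\le\varepsilon$ with $\varepsilon\le\varepsilon(M,\delta)$, then \eqref{Landau} has a unique global solution $F$. It is nonnegative, and for all $t\ge0$
\[
\sum_{|\al|\le5}\big\|M^{-1+4\delta}\pa^\al(F-M)(t)\big\|\le C_{M,\delta}\,\varepsilon .
\]
In both parts, uniqueness holds among all solutions with $M^{-1/2}\pa^\al F\in L^\infty_{\rm loc}([0,\infty);L^2)$ for $|\al|\le5$.
\end{thm}

\begin{rmk}
With $\mathfrak c=(1+r)/4$, the ranges of $\delta,\eta_0$ and the rate $q_0$ are those of \cite[Theorem 1.3]{CHJ}. There the positive parameter $\eta$ is below $\min\{\eta_0/1200,\frac15-\frac1{10q_0}\}$. Here $\eta=0$ is allowed too, and the constants are uniform in $\eta$.
\end{rmk}

\begin{rmk}
The only outside results we use are textbook ones: Sobolev and Rellich embeddings, and the solvability of uniformly parabolic equations with smooth coefficients. Inequality \eqref{ehrling} is proved by compactness, so our $\varepsilon$ and $C$ are not explicit.
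\end{rmk}

\subsection{Ideas and strategies}

\subsubsection{The moving frame}
From now on, functions are regarded as functions of $(t,z)$, and $\pa_t,\pa^\al,\na$ refer to these variables. At time $t$, the pair $(x,v)$ given by \eqref{XV} is an orthonormal coordinate system on $\R^6$. We write $Q_t,\Gamma_t$ for $Q,\Gamma$ in these coordinates, and drop the index when $t$ is fixed. The norms in Theorem \ref{T3} are replaced by equivalent ones, $M$ no longer depends on $t$, and \eqref{Landau} becomes
\begin{equation}\label{eq}
\pa_tF=Q_t(F,F),\qquad\text{or}\qquad \pa_tf=Q_t(F,f)+Q_t(f,M)\quad\text{for }f=F-M .
\end{equation}
Since $Q_t$ commutes with translations, it obeys the Leibniz rule.

\subsubsection{One identity, used three times}
For a $2\pi$-periodic quantity $\mathfrak q(t)\ge0$, put
\begin{equation}\label{avg}
\bar{\mathfrak q}=\frac1{2\pi}\int_0^{2\pi}\mathfrak q,\qquad \mathfrak q^\sharp(t)=\int_0^t(\mathfrak q-\bar{\mathfrak q}).\qquad\text{Then}\qquad \pa_t\mathfrak q^\sharp=\mathfrak q-\bar{\mathfrak q},\qquad|\mathfrak q^\sharp|\le2\pi\bar{\mathfrak q}.
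\end{equation}
Adding $\mathfrak q^\sharp$ to an energy thus trades $\mathfrak q$ for its mean. This is a standard way to build strict Lyapunov functions for time-varying ordinary differential equations; see \cite{MM}. We apply it to three objects.

\noindent$\bullet$ The collision frequency. This gives damping at large $|z|$.

\noindent$\bullet$ A Fourier multiplier. The directions of diffusion rotate, and this reduces the local $H^5$ norm to the $L^2$ norm.

\noindent$\bullet$ A quadratic form of finite rank. This controls the $L^2$ norm, macroscopic part included.

\noindent Because of the second step, the conservation laws and the symmetry of the linearized operator are needed only for the undifferentiated equation.

\subsubsection{Strategy for the nonlinear problem}
As in \cite{CHJ}, we propagate a strong Gaussian weight, obtain decay in a weaker one, and use only $F\ge0$ where the gas is close to vacuum. We need no space-time cutoff. At each $x$, either $f$ is small relative to $M$, or both are bounded by the \emph{square} of the decaying norm of $f$. The outcome is the single inequality \eqref{lyap}. Its error term is integrable in time because $2q_0>1$.

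\subsection{Organization of the paper}
Section \ref{S2} answers $(Q1)$. Section \ref{S3} collects the collision estimates and the first average, and Section \ref{S4} contains the other two averages. Theorem \ref{T3} is proved in Section \ref{S5}. The local theory is in the Appendix.

\section{Proof of Theorem \ref{T1} and Theorem \ref{T2}}\label{S2}

The first lemma is the classification that goes back to Boltzmann; compare \cite{CDHMMS,CHJ}.

\begin{lem}\label{rigid}
If $\phi\in C^1(\R^6)$ and $\Gamma_t\phi=0$ for all $t$, then $\phi\in\mathscr P$.
\end{lem}

\begin{proof}
Fix $t,x$ and let $G=\na_v\phi(x,\cdot)$, so that $G(v)-G(v_*)$ is always parallel to $v-v_*$. After subtracting a field $p+\mu v$ with $p\in\R^3$, $\mu\in\R$, we have $G(0)=G(e_1)=0$. Off the axis $\R e_1$, the vector $G(v)$ is then parallel to both $v$ and $v-e_1$, so $G=0$. Hence $\phi(x,\cdot)$ lies in $\mathscr C=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}$.

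The times $0$ and $\pi/2$ show that $\phi$ lies in $\mathscr C$ as a function of $V$ and as a function of $X$. So $\phi\in\mathscr C\otimes\mathscr C$, and modulo $\mathscr P$
\[
\phi=\mu|X|^2|V|^2+|X|^2p\cdot V+|V|^2p'\cdot X+X\cdot SV,\qquad S\text{ symmetric}.
\]
If $\cos t\ne0$, the plane $x=0$ is $X=\tau V$ with $\tau=-\tan t$, and $v=V/\cos t$ on it. Thus
\[
\mu\tau^2|V|^4+|V|^2(\tau^2p+\tau p')\cdot V+\tau V\cdot SV\in\mathscr C\qquad\text{for all }\tau\in\R.
\]
This forces $\mu=0$, $p=p'=0$ and $S\in\R\mathbb I$.
\end{proof}

\begin{lem}\label{geom}
The form $h$ is positive definite if and only if $c>0$, $ac>b^2$ and $r<1$. In that case
\begin{equation}\label{split}
h=h_t+\tfrac12c_t|w|^2,\qquad h_t=\frac{x\cdot\mathsf Qx}{2c_t},\qquad c_t=a\sin^2t-2b\sin t\cos t+c\cos^2t\sim1,
\end{equation}
where $w-v$ is linear in $x$ with smooth periodic coefficients. Moreover, there is $t_1$ such that
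\begin{equation}\label{twotimes}
h_0(z)+h_{t_1}(z)\le(1+r)h(z)\qquad\text{for all }z .
\end{equation}
\end{lem}

\begin{proof}
Taking $X$ parallel to $V$ shows that $c>0$ and $\mathsf d^2:=ac-b^2>0$ are necessary. Assume both. Put $X'=(bX+cV)/\mathsf d$, $\zeta=(X,X')$ and $\mathsf K\zeta=(\mathsf RX',-\mathsf RX)$. The matrix $\mathsf K$ is symmetric, its extreme eigenvalues are $\pm r\mathsf d$, and
\[
2ch=\mathsf d\,\zeta\cdot(\mathsf d+\mathsf K)\zeta .
\]
This proves the first claim.

By \eqref{XV}, $2h=a_t|x|^2+2b_tx\cdot v+c_t|v|^2+2x\cdot\mathsf Rv$ with $a_tc_t-b_t^2=\mathsf d^2$. Completing the square gives \eqref{split}, with $w=v+(b_tx-\mathsf Rx)/c_t$.

Choose $t_1$ with $(\cos t_1,\sin t_1)=\mu(b,c)$ for some $\mu>0$. At that time $x=\mu\mathsf dX'$ and $c_{t_1}=\mu^2c\,\mathsf d^2$. Therefore
\[
2c(h_0+h_{t_1})=X\cdot\mathsf QX+X'\cdot\mathsf QX'=\zeta\cdot(\mathsf d-\mathsf K)(\mathsf d+\mathsf K)\zeta ,
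\]
and \eqref{twotimes} follows from $\mathsf d-\mathsf K\le(1+r)\mathsf d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{rigid}, the entropy-invariant solutions are the integrable functions $e^{\phi(z)}$ with $\phi\in\mathscr P$. The quadratic part of $\phi$ is $-h$ for some $h$ as in \eqref{h}, and $e^\phi$ is integrable exactly when $h$ is positive definite. Now use Lemma \ref{geom} and complete the square. Since $\det\na^2h=\det\mathsf Q$, the number $m$ is the mass.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We use the usual convexity argument for exponential families \cite{BN}, in place of the explicit formulas of \cite{Le,CHJ}. On $\mathscr P$, let $\mathcal J(\phi)=\int(e^\phi-F_0\phi)$. This function is convex, and lower semicontinuous by Fatou's lemma. It is finite exactly on the open set $\log\mathscr M$. There it is smooth, with gradient $\Psi(e^\phi)-\Psi(F_0)$ and positive definite Hessian $\psi\mapsto\int e^\phi\psi^2$.

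Along every ray $\phi+\tau\psi$ with $\psi\ne0$, $\mathcal J$ tends to $+\infty$. Indeed, if $\psi>0$ somewhere, then $\int e^{\phi+\tau\psi}$ grows at least exponentially. Otherwise $\psi<0$ almost everywhere, and $-\int F_0\psi>0$. The sublevel sets are closed, convex and contain no ray, so they are compact. Hence $\mathcal J$ has exactly one critical point, which proves the bijection. By the inverse function theorem, $\log M\in\mathscr P$ depends smoothly on $\Psi(M)$. The remaining claims follow.
\end{proof}

\section{Landau collision operator and the averaged collision frequency}\label{S3}

From now on we fix $\sigma<1$ and a compact set $\mathscr K\subset\mathscr M$ on which $\frac{1+r}2<\sigma$. \emph{All constants are uniform in $t$ and in $M\in\mathscr K$.} By a translation we take $z_M=0$. Put
\[
\rho=e^{-h_t},\qquad \nu=\rho\lr w^{-1}.
\]
At each time $\rho$ is a Gaussian in $x$. We have $M\sim e^{-h}=\rho e^{-c_t|w|^2/2}$, $\na_vh=c_tw$ and $\lr z\sim\lr x+\lr w$.

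Let $H^k_s$ be the space with norm $\|g\|_{k,s}^2=\sum_{|\al|\le k}\|e^{sh}\pa^\al g\|^2$; it contains $C_c^\infty$ as a dense subspace. We measure coefficients by two functions of $x$,
\[
|g|_\flat=\|\lr w^4g\|_{L^2_v},\qquad \sn[g]=\sum_{i+j\le3}\lr x^{-i}|\na_x^i\na_v^jg|_\flat .
\]
Note that $\sn[\pa^\be M]\ls\lr x^{|\be|}\rho$. For $\xi\in\R^3$ and a function $u$, we use the anisotropic quantities of \cite{DL,Guo}:
\[
[\xi]^2=\lr w^{-3}\big(|\xi|^2+|w\times\xi|^2\big),\qquad \{u\}=[\na_vu]+\lr w^{-\frac12}|u| .
\]
They satisfy $[\xi]\le\lr w^{-1/2}|\xi|$ and $[w]\le\lr w^{-1/2}$.

\begin{lem}\label{hardy}
For $\frac12\le s\le1$ we have $\|\lr z^ke^{sh}g\|+\|e^{sh}g\|_{H^k}\le C_k\|g\|_{k,s}$ and $\sn[g]\ls\rho^s\|g\|_{5,s}$.
\end{lem}

\begin{proof}
Let $g\in C_c^\infty$ and $j\ge1$. Integrate $\na\cdot(z|z|^{2j-2}e^{2sh}g^2)$ and use $z\cdot\na h=2h\gs|z|^2$. By Cauchy--Schwarz, $\||z|^je^{sh}g\|\ls\||z|^{j-1}e^{sh}\na g\|$. Iteration and the Leibniz rule give the first claim. For $|\al|\le3$, the embedding $H^2_x\subset L^\infty_x$ gives $\rho^{-s}|\pa^\al g|_\flat\ls\|e^{sh}\pa^\al g\|_{L^2_v}\ls\|e^{sh}\pa^\al g\|_{H^2}$, and the second claim follows.
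\end{proof}

\begin{lem}\label{coef}
We have
\begin{gather*}
|A[g]\xi\cdot\xi'|\ls|g|_\flat[\xi][\xi'],\qquad |B[g]\cdot\xi|\ls|\na_vg|_\flat\lr w^{-\frac12}[\xi],\qquad \lr w^4|g|\ls\sum_{j\le2}|\na_v^jg|_\flat,\\
A[M]\xi\cdot\xi\gs\rho[\xi]^2,\qquad B[M]=-A[M]\na_vh .
\end{gather*}
\end{lem}

\begin{proof}
Either $|w-w_*|\ge\lr w/2$ or $\lr{w_*}\ge\lr w/2$. Treating the two cases separately, we find
\[
\mathbf a(v-v_*)\xi\cdot\xi=\frac{|(w-w_*)\times\xi|^2}{|w-w_*|^3}\ls\frac{\lr{w_*}^2\lr w}{|w-w_*|}[\xi]^2,\qquad \int\frac{\lr{w_*}^{-4}}{|w-w_*|^2}\,dw_*\ls\lr w^{-2}.
\]
Cauchy--Schwarz gives the first bound. The second follows from $B[g]=\sum_jA[\pa_{v_j}g]e_j$, and the third is $H^2_v\subset L^\infty_v$. For the lower bound, integrate only over $|w_*|\le1$. There $|w-w_*|\ls\lr w$, and $\int_{|w_*|\le1}|(w-w_*)\times\xi|^2dw_*\sim|w\times\xi|^2+|\xi|^2$. The last identity follows from $\mathbf a(w-w_*)w_*=\mathbf a(w-w_*)w$.
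\end{proof}

The double integration by parts in (c) below is the usual device near vacuum \cite{HST,Luk,CHJ}.

\begin{lem}\label{tri}
Let $W>0$ be locally Lipschitz, with $\na\log W=\theta\na h+\mathsf e$ for a bounded function $\theta$ and a bounded vector field $\mathsf e$. Put $P=\na_v\log W$. Let $g\in H^5_{1/2}$, and let $W\pa^\al u,\,W\pa^\al u'\in L^2$ for $|\al|\le2$. The constants below depend on $W$ only through the bounds on $\theta$ and $\mathsf e$.

\noindent{\rm(a)} The function $U[g]=A[g]P\cdot P+B[g]\cdot P+4\pi g$ satisfies $|U[g]|\ls\sn[g]\lr w^{-1}$. For almost every $x$,
\[
\int Q(g,u)\,uW^2dv=\int\Big(U[g]W^2u^2-A[g]\na_v(Wu)\cdot\na_v(Wu)\Big)dv .
\]
{\rm(b)} For almost every $x$,
\[
\Big|\int Q(g,u)\,u'W^2dv\Big|\ls\sn[g]\int\{u\}\{u'\}W^2dv,\qquad |Q(g,u)|\ls\sn[g]\big(|u|+|\na^2u|\big).
\]
{\rm(c)} For $\pa=\pa_{z_i}$,
\[
|(Q(\pa g,u),W^2\pa u)|\ls\int\sn[g]\lr x\{u\}\Big(\lr z\{u\}+\lr w^{-\frac12}|\pa u|\Big)W^2dz .
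\]
The last integrand is at most $C\sn[g]\lr x^2(u^2+|\na u|^2)W^2$.
\end{lem}

\begin{proof}
By density we may take $g,u,u'\in C_c^\infty$. We have $[P]\ls\lr w^{-1/2}$ and $|\na\log W|\ls\lr z$. With $G=Wu$, the divergence form in \eqref{Q} gives
\[
\int Q(g,u)\,uW^2dv=-\int\big(A[g](\na_vG-PG)-B[g]G\big)\cdot(\na_vG+PG)\,dv .
\]
Expand, and use $\na_v\cdot B[g]=-8\pi g$ and Lemma \ref{coef}. This proves (a). The two bounds in (b) follow from the two forms in \eqref{Q} and Lemma \ref{coef}.

For (c), start from the second form in \eqref{Q} and integrate by parts in $v$. Write $A[\pa g]\na_vu\cdot\na_v\pa u=\frac12A[\pa g]:\pa(\na_vu\otimes\na_vu)$ and integrate by parts in $z_i$. Then $(Q(\pa g,u),W^2\pa u)$ equals
\[
\int\Big(\big(\tfrac12A[\pa^2g]+(\pa\log W)A[\pa g]\big)\na_vu\cdot\na_vu-\big(B[\pa g]+2A[\pa g]P\big)\cdot\na_vu\;\pa u+8\pi\,\pa g\,u\,\pa u\Big)W^2dz .
\]
Apply Lemma \ref{coef}, with $|\pa^2g|_\flat\ls\lr x^2\sn[g]$ and $|\na_v^j\pa g|_\flat\ls\lr x\sn[g]$ for $j\le2$. The final claim follows from $\lr z\ls\lr x\lr w$.
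\end{proof}

\begin{lem}\label{prod}
Let $W>0$ be smooth, and let $i,j\ge0$ be integers with $i+j\ge2$. Then
\[
\|WQ(g,u)\|\le\|\nu^{-\frac12}WQ(g,u)\|\ls\|g\|_{i,\frac12}\big(\|W\na^2u\|_{H^j}+\|Wu\|_{H^{j+2}}\big).
\]
\end{lem}

\begin{proof}
By Lemma \ref{coef}, $\nu^{-1/2}W|Q(g,u)|\ls\|e^{h/2}g\|_{L^2_v}|W\na^2u|+|e^{h/2}g|\,|Wu|$. The H\"older and Sobolev inequalities give $H^i(\R^n)\cdot H^l(\R^n)\subset L^2$ when $i,l\ge0$ and $i+l>n/2$. For the first term use this with $n=3$, $l=j$, for $L^2_v$-valued functions of $x$. For the second use $n=6$, $l=j+2$. Conclude by Lemma \ref{hardy}.
\end{proof}

The next lemma takes the place of the weight-transfer lemma of \cite{CHJ}. The average is taken at fixed $z$.

\begin{lem}\label{transfer}
We have $\bar\nu\gs e^{-\sigma h}$ and $|\nu^\sharp|+|\na\nu^\sharp|\ls1$.
\end{lem}

\begin{proof}
Fix $z$. By \eqref{twotimes}, $h_t(z)\le\frac{1+r}2h(z)$ at $t=0$ or at $t=t_1$. Since $|\pa_th_t|\ls|z|^2$, we have $h_t\le\frac{1+r}2h+1$ on a time interval of length $\gs\lr z^{-2}$. Hence $\bar\nu\gs\lr z^{-3}e^{-(1+r)h/2}\gs e^{-\sigma h}$. The second claim holds because $\nu$ and $\na\nu$ are bounded and $\nu^\sharp$ is periodic.
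\end{proof}

\section{Estimates of the macroscopic modes and of the high frequencies}\label{S4}

We call a solution $F\ge0$ of \eqref{eq} \emph{regular} if it is locally Lipschitz in time with values in $H^k_1$ for every $k$. The Appendix constructs such solutions. Differential inequalities are understood for almost every $t$.

\subsection{Control of the $L^2$ norm}
Let $\mathcal Y$ be the Hilbert space with norm $\|g\|_{\mathcal Y}^2=\|g\|_{H^5}^2+\|\lr z^6g\|^2$. It is contained in $C^1$, it embeds compactly in $L^2$, and $\Psi$ is continuous on it.

\begin{prop}\label{low}
For each $\epsilon>0$ there are quadratic forms $0\le\mathcal K_t(g)\le C_\epsilon\|g\|_{0,1/2}^2$ such that every regular solution $F=M+f$ with $\Psi(f)=0$ satisfies
\[
\ddt\mathcal K_t(f)+\|f\|^2\le2\epsilon\big(\|f\|_{\mathcal Y}^2+\|\nu^{\frac12}e^{\frac h2}f\|^2\big)+C_\epsilon\|f\|_{5,\frac12}^4 .
\]
\end{prop}

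\begin{proof}
\underline{Step 1: Finitely many observations.} The argument by contradiction is in the spirit of \cite{Guo,HJ}. Fix a sequence $\Theta_j\in C_c^\infty(\R^9;\R^3)$ such that no nonzero continuous field is orthogonal to all $\Theta_j$. Define
\[
\ell_{j,t}(g)=\int\Theta_j\cdot\Gamma_t(g/M)\,dx\,dv\,dv_*=(g,\varphi_{j,t}),\qquad \mathfrak q_t(g)=J\sum_{j\le J}\ell_{j,t}(g)^2 .
\]
Here $\varphi_{j,t}\in C_c^\infty(\R^6)$ comes from an integration by parts. It is periodic in $t$, depends smoothly on $(t,M)$, and is supported in a ball that depends only on $j$. We claim that for some $J=J(\epsilon)$,
\begin{equation}\label{ehrling}
\|g\|^2\le\epsilon\|g\|_{\mathcal Y}^2+\bar{\mathfrak q}(g)\qquad\text{whenever }g\in\mathcal Y,\ \Psi(g)=0 .
\end{equation}
Otherwise, for each $J$ this fails for some $M_J\in\mathscr K$ and some $g_J$ with $\|g_J\|=1$. Along a subsequence, $M_J\to M$, and $g_J\to g$ weakly in $\mathcal Y$ and strongly in $L^2$. Then $\|g\|=1$, $\Psi(g)=0$, and $\ell_{j,t}(g)=0$ for all $j,t$. Lemma \ref{rigid} gives $g/M\in\mathscr P$. Now $\Psi(g)=0$ yields $\int g^2/M=0$, a contradiction.

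\underline{Step 2: The functional.} Let $L_tf=Q_t(M,f)+Q_t(f,M)$, so that $\pa_tf=L_tf+Q_t(f,f)$. Linearizing \eqref{weak} gives
\[
(L_tf,\psi)=-\mathcal B_t(f/M,\psi),\qquad \mathcal B_t(\phi,\psi)=\frac12\int_{\R^9}\frac{MM_*\,\Gamma_t\phi\cdot\Gamma_t\psi}{|v-v_*|^3}.
\]
Write $\mathcal B=\mathcal B_t(f/M,f/M)\ge0$. By Lemmas \ref{prod} and \ref{hardy}, $\|\nu^{-1/2}e^{h/2}Q(f,f)\|\ls\|f\|_{5,1/2}^2$. Hence
\begin{equation}\label{H}
\ddt\|M^{-\frac12}f\|^2+2\mathcal B\le C\|f\|_{5,\frac12}^2\|\nu^{\frac12}e^{\frac h2}f\| .
\end{equation}
Since $\mathcal B_t(\varphi,\varphi)\ls\|\na\varphi\|_{L^\infty}^2$, Cauchy--Schwarz gives, for $j\le J$ and all $\tau$,
\[
\mathfrak q_t(f)\le C_\epsilon\mathcal B,\qquad |\ell_{j,\tau}(\pa_tf)|\le C_\epsilon\big(\mathcal B^{\frac12}+\|f\|_{5,\frac12}^2\big),\qquad|\ell_{j,\tau}(f)|\le C_\epsilon\|f\| .
\]
Therefore \eqref{avg} yields
\[
\ddt\mathfrak q_t^\sharp(f)+\bar{\mathfrak q}(f)\le C_\epsilon\mathcal B+C_\epsilon\|f\|\big(\mathcal B^{\frac12}+\|f\|_{5,\frac12}^2\big).
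\]
By \eqref{ehrling} and Young's inequality,
\[
2\ddt\mathfrak q_t^\sharp(f)+\|f\|^2\le2\epsilon\|f\|_{\mathcal Y}^2+C_\epsilon\big(\mathcal B+\|f\|_{5,\frac12}^4\big).
\]
Take $\mathcal K_t(g)=2\mathfrak q_t^\sharp(g)+\Lambda\|M^{-1/2}g\|^2$ with $\Lambda=\Lambda(\epsilon)$ large. Adding $\Lambda$ times \eqref{H} and using Young's inequality again completes the proof.
\end{proof}

\subsection{Control of the high frequencies}
The following is a weak form of the hypoelliptic gain of \cite{Ho,Bou}.

\begin{prop}\label{high}
For each $N\ge1$ there are quadratic forms $|\mathcal G_t(u)|\le4\pi N^{-1}\|u\|^2$ such that, for $u$ locally Lipschitz in time with values in $H^1(\R^6)$,
\[
\|u\|^2\le\ddt\mathcal G_t(u)+\frac CN\Big(\|u\|_{L^2_xH^1_v}^2+\|\pa_tu\|_{L^2_xH^{-1}_v}^2\Big)+C_N\|u\|_{H^{-5}}^2 .
\]
\end{prop}

\begin{proof}
Let $\xi=(\xi_X,\xi_V)$ be dual to $z$. The variable dual to $v$ is $\xi_v=\xi_V\cos t-\xi_X\sin t$. Put
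\[
\mathfrak m(t,\xi)=\frac{\mathbf 1_{|\xi|\ge N^2}}{1+N^{-2}|\xi_v|^2},\qquad\text{so that}\qquad 1\le\mathfrak m+N^{-2}|\xi_v|^2+\mathbf 1_{|\xi|<N^2}.
\]
As a function of $(\cos t,\sin t)$, $|\xi_v|^2$ is a nonnegative quadratic form of trace $|\xi|^2$. Thus $|\xi_v|^2\ge\frac12|\xi|^2\cos^2(t-t_\xi)$ for some $t_\xi$, and $\bar{\mathfrak m}\le(1+N^2/2)^{-1/2}\le2/N$. Set $\mathcal G_t(u)=\int\mathfrak m^\sharp|\hat u|^2d\xi$. By \eqref{avg},
\[
\int\mathfrak m|\hat u|^2=\ddt\mathcal G_t(u)+\int\bar{\mathfrak m}|\hat u|^2-2\operatorname{Re}\int\mathfrak m^\sharp\,\pa_t\hat u\,\overline{\hat u}.
\]
It remains to use $|\mathfrak m^\sharp|\le4\pi/N$ and $2|\pa_t\hat u||\hat u|\le\lr{\xi_v}^{-2}|\pa_t\hat u|^2+\lr{\xi_v}^2|\hat u|^2$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

\subsection{Energy and dissipation functionals}
Fix $\delta>0$ and $s_0\in(\frac12,1)$. Let
\[
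s\ge\tfrac12,\qquad\eta\ge0,\qquad s+5\eta\le1-2\delta,\qquad \nn f=\nn f_{s,\eta}:=\sum_{|\al|\le5}\|e^{(s+(5-|\al|)\eta)h}\pa^\al f\| .
\]
Constants may depend on $\delta$ and $s_0$, but not on $s$ or $\eta$. For $0\le k\le5$ define
\[
W_k=e^{sh}\big(e^{\eta h}+\lr z\big)^{5-k}.
\]
Direct computation gives
\begin{equation}\label{W}
\lr zW_k\le W_{k-1},\quad|\na^iW_k|\ls\lr z^iW_k,\quad \na\log W_k=\theta\na h+O(\lr z^{-1}),\quad\tfrac12\le\theta\le1-2\delta .
\end{equation}
By Lemma \ref{hardy}, $\|\lr z^{5-|\al|}e^{sh}\pa^\al f\|\ls\|f\|_{5,s}\le\nn f$. With \eqref{W}, this gives
\begin{equation}\label{equiv}
\sum_{|\al|\le5}\|W_{|\al|}\pa^\al f\|\sim\nn f,\qquad\|W_k\pa^\al f\|_{H^j}\ls\nn f\quad\text{if }|\al|+j\le k .
\end{equation}

Let $F=M+f$ be a regular solution. For small constants $\kappa,\epsilon_0\in(0,1)$, to be fixed in Lemma \ref{energy}, set
\begin{gather*}
\Omega=\Omega(t)=\{z:\sn[f]\le\epsilon_0\rho\},\qquad E_k=\sum_{|\al|=k}\|e^{\kappa\nu^\sharp}W_k\pa^\al f\|^2,\\
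D_k=\sum_{|\al|=k}\int\Big((\nu+\bar\nu)|\pa^\al f|^2+\mathbf 1_\Omega\,\rho\{\pa^\al f\}^2\Big)W_k^2dz,\qquad D=\sum_{k\le5}D_k .
\end{gather*}
There will be two error terms,
\[
\mathcal R=\sum_{|\al|\le5}\int\rho\lr w^{-2}W_{|\al|}^2|\pa^\al f|^2dz,\qquad \mathcal N=\|f\|_{5,s_0}^2\nn f^2 .
\]
Lemma \ref{transfer} gives $\sum_kE_k\sim\nn f^2$. Since $s-\sigma/2\ge(1-\sigma)/2>0$, it also gives
\begin{equation}\label{Dlow}
D\gs\|f\|_{5,s-\frac\sigma2}^2\gs\|f\|_{\mathcal Y}^2 .
\end{equation}
Membership in $\Omega(t)$ depends only on $x$. On $\Omega$ we have $\sn[F]\ls\rho$. Outside $\Omega$ we have $\rho<\sn[f]/\epsilon_0$, so Lemma \ref{hardy} and $s_0>\frac12$ give
\begin{equation}\label{vac}
\lr x^5\big(\rho+\sn[F]\big)\le C_{\epsilon_0}\lr x^5\frac{\sn[f]^2}\rho\le C_{\epsilon_0}\|f\|_{5,s_0}^2\qquad\text{outside }\Omega .
\end{equation}

\subsection{Energy method (I): reduction to a bounded region}

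\begin{lem}\label{energy}
There are $\kappa,\epsilon_0,\vartheta>0$ and $\chi\in C_c^\infty(\R^6)$ such that $E=\sum_{k\le5}\vartheta^kE_k$ satisfies
\begin{equation}\label{E}
\ddt E+\lambda D\le C_1\sum_{|\al|\le5}\|\chi\pa^\al f\|^2+C\mathcal N .
\end{equation}
\end{lem}

\begin{proof}
Let $|\al|=k$, $u=\pa^\al f$ and $W=e^{\kappa\nu^\sharp}W_k\sim W_k$. By \eqref{W} and Lemma \ref{transfer}, Lemma \ref{tri} applies to $W$, with $|\mathsf e|\ls\kappa+\lr z^{-1}$. By \eqref{eq} and \eqref{avg},
\[
\frac12\ddt\|Wu\|^2=\kappa\int(\nu-\bar\nu)W^2u^2+\sum_{\be\le\al}\binom\al\be(I_\be+J_\be),
\]
where
\[
I_\be=\big(Q(\pa^\be F,\pa^{\al-\be}f),W^2u\big),\qquad J_\be=\big(Q(\pa^\be f,\pa^{\al-\be}M),W^2u\big).
\]
Write $l=|\be|$.

\underline{Step 1: $I_0$ and the weight term.} By Lemma \ref{coef},
\[
U[M]=A[M]P\cdot(P-\na_vh)+4\pi M=-\theta(1-\theta)A[M]\na_vh\cdot\na_vh+O(|\mathsf e|\nu)+4\pi M .
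\]
Here $\theta(1-\theta)\ge\delta$ and $A[M]\na_vh\cdot\na_vh\gs\rho[w]^2=\nu-\rho\lr w^{-3}$. On $\Omega$ we also have $|U[f]|\ls\epsilon_0\nu$ and $|A[f]\xi\cdot\xi|\ls\epsilon_0\rho[\xi]^2$. So on $\Omega$, with constants independent of $\kappa$ and $\epsilon_0$,
\[
U[F]+\kappa\nu\le-\big(\lambda-C(\kappa+\epsilon_0)\big)\nu+C\rho\lr w^{-2},\qquad A[F]\xi\cdot\xi\ge(\lambda-C\epsilon_0)\rho[\xi]^2 .
\]
Fix $\kappa,\epsilon_0$ with $C(\kappa+\epsilon_0)\le\lambda/2$. Outside $\Omega$ we have $A[F]\ge0$ because $F\ge0$, and $|U[F]|+\nu\ls\|f\|_{5,s_0}^2$ by \eqref{vac}. Since $W\{u\}\ls\{Wu\}$, Lemma \ref{tri}(a) gives
\[
\sum_{|\al|=k}\Big(\kappa\int(\nu-\bar\nu)W^2u^2+I_0\Big)\le-\lambda D_k+C(\mathcal R+\mathcal N).
\]

\underline{Step 2: $I_\be$ for $l=1$.} Apply Lemma \ref{tri}(c) to $F$ and $\pa^{\al-\be}f$. On $\Omega$, use $\sn[F]\ls\rho$ and $\lr zW_k\le W_{k-1}$. Outside $\Omega$, use the second bound for the integrand and \eqref{vac}. This gives
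\[
|I_\be|\ls D_{k-1}+(D_{k-1}D_k)^{\frac12}+\mathcal N .
\]

\underline{Step 3: $I_\be$ for $l\ge2$.} Split $\pa^\be F=\pa^\be M+\pa^\be f$, and recall $\sn[\pa^\be M]\ls\lr x^l\rho$. For the part with $M$, use on $\Omega$ the first bound of Lemma \ref{tri}(b) and $\lr x^lW_k\le W_{k-l}$. Outside $\Omega$, use the second bound and \eqref{vac}; only derivatives of order at most $k$ occur. For the part with $f$, use Lemma \ref{prod} with weight $W_k$ and $(i,j)=(5-l,l-2)$, then \eqref{equiv} and $\|\nu^{1/2}W_ku\|^2\le D_k$. Altogether
\[
|I_\be|\ls(D_{k-l}D_k)^{\frac12}+\mathcal N+(\mathcal ND_k)^{\frac12}.
\]

\underline{Step 4: $J_\be$.} For $j\le2$ we have $|\na_v^j\pa^{\al-\be}M|\ls\lr x^{k-l}\lr w^7M$. Lemma \ref{coef} and \eqref{W} give
\[
W_k|Q(\pa^\be f,\pa^{\al-\be}M)|\ls\lr w^7MW_l\big(|\pa^\be f|_\flat+|\pa^\be f|\big).
\]
Let $W_l^0(x)$ be the value of $W_l$ at $w=0$. By \eqref{split},
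\[
\lr w^5W_l^0\ls W_l,\qquad MW_l\ls\rho\lr w^5e^{-\delta c_t|w|^2}W_l^0 .
\]
It follows that
\begin{equation}\label{K}
\|\lr wW_kQ(\pa^\be f,\pa^{\al-\be}M)\|_{L^2_v}\ls\rho\,\|\lr w^{-1}W_l\pa^\be f\|_{L^2_v},
\end{equation}
and so $|J_\be|\ls\mathcal R$.

\underline{Step 5: Summation.} By Young's inequality, $\ddt E_k+\lambda D_k\le C(\sum_{j<k}D_j+\mathcal R+\mathcal N)$. For small $\vartheta$ we obtain $\ddt E+\lambda D\le C(\mathcal R+\mathcal N)$. By Lemma \ref{transfer} and $\sigma<1$,
\[
\frac{\rho\lr w^{-2}}{\nu+\bar\nu}\ls\min\Big\{\lr w^{-1},\ e^{c_t|w|^2/2}e^{-(1-\sigma)h}\Big\}\longrightarrow0\qquad\text{as }|z|\to\infty,
\]
uniformly in $t$. So the part of $C\mathcal R$ outside a large ball is at most $\lambda D/2$. Take $\chi=1$ on that ball.
\end{proof}

\subsection{Energy method (II): the Lyapunov functional}

\begin{prop}\label{Lyap}
There are $\varepsilon_1>0$ and a time-dependent quadratic functional $\mathcal E\sim\nn f_{s,\eta}^2$ with the following property. If $F=M+f$ is a regular solution and $\Psi(f)=0$, then
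\begin{equation}\label{lyap}
\ddt\mathcal E+\lambda\|f\|_{5,s-\frac\sigma2}^2\le C\|f\|_{5,s_0}^2\,\mathcal E\qquad\text{as long as }\|f\|_{5,s_0}\le\varepsilon_1 .
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{hardy}, $\operatorname{supp}\chi\subset\Omega$ if $\varepsilon_1\le1$ is small. We claim that for $|\al|\le5$,
\begin{equation}\label{local}
\|\chi\pa^\al f\|_{L^2_xH^1_v}^2+\|\chi\pa^\al\pa_tf\|_{L^2_xH^{-1}_v}^2\ls D .
\end{equation}
For the first term this follows from the definition of $D$. For the second, expand \eqref{eq} by the Leibniz rule and note that $\|F\|_{5,1/2}\ls1$. There are three kinds of terms.

\noindent$\bullet$ If $|\be|\le1$, then $Q(\pa^\be F,\pa^{\al-\be}f)$ is the $v$-divergence of a field of norm $O(D^{1/2})$ in $L^2(\operatorname{supp}\chi)$, by \eqref{Q} and Lemma \ref{coef}.

\noindent$\bullet$ If $l=|\be|\ge2$, then $\|Q(\pa^\be F,\pa^{\al-\be}f)\|\ls\|f\|_{H^5}\ls D^{1/2}$, by Lemma \ref{prod} with $W=1$ and $(i,j)=(5-l,l-2)$.

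\noindent$\bullet$ By \eqref{K}, $\|Q(\pa^\be f,\pa^{\al-\be}M)\|^2\ls\mathcal R\le D$.

\noindent This proves \eqref{local}.

Apply Proposition \ref{high} to each $\chi\pa^\al f$, and note that $\|\chi\pa^\al f\|_{H^{-5}}\ls\|f\|$. For $N$ large, the functional $\widetilde E=E-C_1\sum_{|\al|\le5}\mathcal G_t(\chi\pa^\al f)$ is comparable to $E$, and \eqref{E} becomes
\[
\ddt\widetilde E+\frac\lambda2D\le C_2\|f\|^2+C\mathcal N .
\]
By Proposition \ref{low} and \eqref{Dlow}, $\ddt\mathcal K_t(f)+\|f\|^2\le C\epsilon D+C_\epsilon\mathcal N$. Take $\epsilon$ small and set $\mathcal E=\widetilde E+C_2\mathcal K_t(f)$. Then $\mathcal E\sim\nn f^2$ and $\ddt\mathcal E+\frac\lambda4D\le C\mathcal N$. Now \eqref{Dlow} gives \eqref{lyap}.
\end{proof}

\subsection{Proof of asymptotic stability}
\begin{proof}[Proof of Theorem \ref{T3}(i)]
Let $s_1=1-2\delta-\eta_0/4$. Then $s_1-\frac12>\frac{1+r}2q_0$. So we can choose $s_0\in(\frac12,s_1)$ and $\sigma\in(\frac{1+r}2,1)$ with
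\[
p:=\frac{2(s_1-s_0)}\sigma\ge2q_0>1 .
\]
Let $\mathscr K$ be a compact neighbourhood of $M$ on which $\frac{1+r}2<\sigma$. Put $s=1-2\delta-5\eta\ge s_1$, so that $\nn{F_0-M}_{s,\eta}\sim\varepsilon_{\rm in}$. Let $\mathcal E_0$ and $\mathcal E_1$ be the functionals of Proposition \ref{Lyap} for the pairs $(s_0,0)$ and $(s,\eta)$. Then
\[
\mathcal E_0\sim\|f\|_{5,s_0}^2\le\|f\|_{5,s_1}^2\ls\mathcal E_1 .
\]

\underline{Step 1: Data in $C_c^\infty$.} Let $F$ be the regular solution on $[0,T^*)$ given by Proposition \ref{LWP}. It conserves $\Psi$, so $\Psi(f)=0$. Put $H=\mathcal E_1(0)\sim\varepsilon_{\rm in}^2$, and consider an interval $[0,T]$ on which $\mathcal E_1\le2H$. If $H$ is small, \eqref{lyap} holds there for both functionals. H\"older's inequality gives
\[
\|f\|_{5,s_0}^{1+1/p}\le\|f\|_{5,s_0-\frac\sigma2}\|f\|_{5,s_1}^{1/p}.
\]
So the function $y=\mathcal E_0/H$ satisfies
\[
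y\le C,\qquad y'+\lambda y^{1+1/p}\le CHy^2,\qquad\mathcal E_1'\le CHy\,\mathcal E_1 .
\]
Since $p>1$, the term $CHy^2$ is absorbed when $H$ is small. Hence $y\ls\lr t^{-p}$, which is integrable, and $\mathcal E_1\le He^{CH}\le\frac32H$. By continuity these bounds hold on $[0,T^*)$. Proposition \ref{LWP} gives $T^*=\infty$, and \eqref{main} follows.

\underline{Step 2: General data.} Since $\nn M<\infty$, truncation and mollification give $0\le F_0^n\in C_c^\infty$ with $\nn{F_0^n-F_0}\to0$. As $H^5\subset L^\infty$, we have $F_0^n\ge M/2$ on the unit ball when $\varepsilon$ is small and $n$ is large. Fix a nonzero $\chi_0\ge0$ in $C_c^\infty$ of that ball. The map $\phi\mapsto\Psi(\chi_0\phi)$ is injective on $\mathscr P$, hence onto $\R^{13}$. Adding $\chi_0\phi_n$ to $F_0^n$, with suitable $\phi_n\to0$ in $\mathscr P$, we may therefore assume both $F_0^n\ge0$ and $\Psi(F_0^n)=\Psi(M)$.

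The solutions $F^n$ from Step 1 are bounded in $H^5_{1/2}$. By Proposition \ref{uniq} they converge in $C([0,T];H^0_{1/2})$, for every $T$, to a solution $F\ge0$ with datum $F_0$. The bound \eqref{main} passes to the limit by weak lower semicontinuity. The same proposition gives uniqueness.
\end{proof}

With $\delta,\eta_0$ and the resulting $q_0$ held fixed, this proof gives the same $\varepsilon$ and $C$ for every distribution in $\mathscr K$. We use this in the next proof.

\subsection{Proof of Lyapunov stability}
\begin{proof}[Proof of Theorem \ref{T3}(ii)]
As in \cite{CHJ}, we pass to the distribution selected by $F_0$. We have $|\Psi(F_0)-\Psi(M)|\ls\varepsilon$. Theorem \ref{T2} gives $M_1=Me^\phi\in\mathscr M$ with $\Psi(M_1)=\Psi(F_0)$, where $\phi\in\mathscr P$ has coefficients $O(\varepsilon)$. For small $\varepsilon$ we have $e^{|\phi|}\ls M^{-\delta}$, and therefore
\[
M^{-1+4\delta}\ls M_1^{-1+3\delta}\ls M^{-1+2\delta},\qquad|\pa^\al(M_1-M)|\ls\varepsilon\lr z^7M^{1-\delta}\quad(|\al|\le5).
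\]
It follows that $\|M^{-1+2\delta}\pa^\al(M_1-M)\|\ls\varepsilon$ and $\|M_1^{-1+3\delta}\pa^\al(F_0-M_1)\|\ls\varepsilon$.

Since $\frac32\delta<\frac{1-r}8$, part (i) holds at $M$ with $\frac32\delta$ in place of $\delta$, with $\eta=0$ and a fixed admissible $\eta_0$. For small $\varepsilon$, $M_1$ lies in the corresponding neighbourhood $\mathscr K$. We obtain a global solution $F\ge0$ with $\|M_1^{-1+3\delta}\pa^\al(F-M_1)\|\ls\varepsilon$ for $|\al|\le5$. The triangle inequality gives the stated bound, and Proposition \ref{uniq} gives uniqueness.
\end{proof}

\section{Appendix}

The local theory uses only Section \ref{S3}.

\begin{prop}\label{uniq}
Let $F\ge0$ and $\widetilde F$ solve \eqref{eq} on $[0,T]$, both bounded by $K$ in $H^5_{1/2}$. Then
\[
\|(F-\widetilde F)(t)\|_{0,\frac12}\le e^{CKt}\|(F-\widetilde F)(0)\|_{0,\frac12}.
\]
Moreover, a limit in $C([0,T];H^0_{1/2})$ of solutions bounded in $H^5_{1/2}$ is a solution.
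\end{prop}

\begin{proof}
Lemma \ref{tri}(a) and Lemma \ref{prod} with $(i,j)=(0,2)$ give
\begin{equation}\label{diff}
(Q(F,G),e^hG)\le C\|F\|_{5,\frac12}\|G\|_{0,\frac12}^2,\qquad\|Q(G,\widetilde F)\|_{0,\frac12}\le C\|G\|_{0,\frac12}\|\widetilde F\|_{5,\frac12}.
\end{equation}
By the second bound, both solutions are Lipschitz in time with values in $H^0_{1/2}$. Their difference $G$ solves $\pa_tG=Q(F,G)+Q(G,\widetilde F)$, so Gr\"onwall's lemma applies. For the last claim, let $g_n\to g$ and $u_n\to u$ in $H^0_{1/2}$, all bounded in $H^5_{1/2}$. Then $Q(g_n-g,u_n)\to0$ in $L^2$ by \eqref{diff}, and $Q(g,u_n-u)\to0$ weakly by Lemma \ref{tri}(b).
\end{proof}

\begin{prop}\label{LWP}
If $0\le F_0\in\bigcap_kH^k_1$, then \eqref{eq} has a regular solution with datum $F_0$ on an interval $[0,T^*)$. If $T^*<\infty$, then $\|F(t)\|_{5,1/2}$ is unbounded there.
\end{prop}

\begin{proof}
\underline{Step 1: A tame estimate.} Let $g\ge0$, $k\ge5$, $k'=\max\{5,k-1\}$ and $s\in\{0,\frac12,1\}$. Then
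\begin{equation}\label{tame}
\sum_{|\al|\le k}\big(\pa^\al Q(g,u),e^{2sh}\pa^\al u\big)\le C_k\Big(\|g\|_{k',\frac12}\|u\|_{k,s}+\|g\|_{k,\frac12}\|u\|_{4,s}\Big)\|u\|_{k,s}.
\end{equation}
Indeed, let $l$ derivatives fall on $g$. For $l=0,1$, use Lemma \ref{tri}(a),(c), with $A[g]\ge0$ and $\lr x^2\sn[g]\ls\|g\|_{5,1/2}$. For $2\le l\le k'$, use Lemmas \ref{prod} and \ref{hardy} with $(i,j)=(k'-l,l-2)$. For $l=k>k'$, take $(i,j)=(0,2)$.

\underline{Step 2: The linear equation.} Let $g\ge0$ be Lipschitz on $[0,T]$ with values in every $H^k_1$. The equation $\pa_tu=Q_t(g,u)+\epsilon\Delta_zu$ is uniformly parabolic. Its coefficients are continuous and bounded, together with all their $z$-derivatives. By classical theory \cite{Kr}, it has a solution with $u(0)=F_0$ that lies in $C([0,T];H^k)$ for all $k$. The maximum principle gives $u\ge0$. By \eqref{tame} with $s=0$, its $H^k$ norms are bounded uniformly in $\epsilon$. A weak limit as $\epsilon\to0$ is a nonnegative solution of $\pa_tu=Q_t(g,u)$.

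Now use the bounded weights $W=e^{\min\{h,n\}}$. Apply Lemma \ref{tri}(a),(c) for $l\le1$, and the pointwise bound in (b) for $l\ge2$. With Gr\"onwall's lemma, this bounds $\sum_{|\al|\le k}\|W\pa^\al u\|^2$ independently of $n$. So $u$ is bounded in every $H^k_1$. By the equation, it is also Lipschitz in time with values in these spaces.

\underline{Step 3: Iteration.} Let $F^0=F_0$, and solve $\pa_tF^{n+1}=Q_t(F^n,F^{n+1})$ with $F^{n+1}(0)=F_0$. By \eqref{tame} with $(k,s)=(5,\frac12)$, we have $\|F^n\|_{5,1/2}\le2\|F_0\|_{5,1/2}$ on $[0,T]$, where $T=\lambda/(1+\|F_0\|_{5,1/2})$. The case $(k,s)=(5,1)$ then bounds $\|F^n\|_{5,1}$. By induction on $k\ge6$, the norms $y_n=\|F^n\|_{k,1}$ satisfy $y_{n+1}'\le C(y_{n+1}+y_n)$, with $C$ independent of $n$. Hence $y_n\le\|F_0\|_{k,1}e^{2Ct}$ on the same interval.

The differences $G^n=F^{n+1}-F^n$ solve $\pa_tG^n=Q(F^n,G^n)+Q(G^{n-1},F^n)$. By \eqref{diff}, $\|G^n\|_{0,1/2}\le C(Ct)^n/n!$. As in Proposition \ref{uniq}, the limit of $F^n$ solves \eqref{eq}, and the uniform bounds show that it is regular. Since $T$ depends only on $\|F_0\|_{5,1/2}$, the solution can be continued as long as this norm stays bounded.
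\end{proof}

\end{document}
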